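\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\title[Planar systems with critical growth by direct minimization]{Positive solutions to weakly coupled systems with critical growth in dimension two by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorems of Cassani, Tavares and Zhang for the Bose--Einstein type system
\[
\begin{cases}
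-\Delta u+\lambda_1u=\mu_1u(e^{u^2}-1)+\beta v(e^{uv}-1),\\
-\Delta v+\lambda_2v=\mu_2v(e^{v^2}-1)+\beta u(e^{uv}-1)
\end{cases}
\]
in a bounded planar domain, with Dirichlet boundary conditions. Weak cooperation, strong cooperation and weak competition are all treated by minimizing the maximum of the energy over rescalings of $(u,v)$. Compactness comes from a single consequence of Moser's inequality, and no Palais--Smale sequence is needed. The weakly cooperative range of $\beta$ becomes explicit, and the threshold for strong cooperation is halved.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1u(e^{u^2}-1)+\beta v(e^{uv}-1)&\text{in }\Omega,\\
-\Delta v+\lambda_2v=\mu_2v(e^{v^2}-1)+\beta u(e^{uv}-1)&\text{in }\Omega,\\
u,v>0\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega.
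\end{cases}
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain. We always assume $\mu_1,\mu_2>0$ and $\lambda_1,\lambda_2>-\Lambda_1$, where $\Lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Cassani, Tavares and Zhang \cite{CTZ} proposed \eqref{sys} as a model for two Bose fluids with exponential contact interactions. The fluids cooperate if $\beta>0$ and compete if $\beta<0$.

When $\beta=0$ the system splits into the equations
\begin{equation}\label{single}
-\Delta u+\lambda_iu=\mu_iu(e^{u^2}-1),\qquad u\in H^1_0(\Omega),\qquad i=1,2.
\end{equation}
With $F(x)=e^x-1-x$, their energies are
\[
J_i(u)=\frac12Q_i(u)-\frac{\mu_i}2\int_\Omega F(u^2),\qquad\text{where }Q_i(u)=\int_\Omega(|\nabla u|^2+\lambda_iu^2).
\]
As in \cite{CTZ}, the energy of the system is
\[
I_\beta(u,v)=J_1(u)+J_2(v)-\beta\int_\Omega F(|uv|),\qquad (u,v)\in X:=H^1_0(\Omega)\times H^1_0(\Omega).
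\]

\begin{definition}
A vector solution is a critical point $(u,v)$ of $I_\beta$ with $u\not\equiv0$ and $v\not\equiv0$. It is a vector ground state if no vector solution has smaller energy.
\end{definition}

The positive vector solutions are exactly the solutions of \eqref{sys} in $X$. Equation \eqref{single} has a positive ground state $U_i$, that is, a nonzero solution of least energy $E_i$; see \cite{Ad,FMR}. This fact is proved again in Corollary \ref{scalar}. Let $\mathcal S_4$ be the largest constant such that $\|\nabla u\|_2^2\ge\mathcal S_4\|u\|_4^2$ on $H^1_0(\Omega)$, and put
\[
\sigma_i=\mathcal S_4\min\Big\{1,\frac{\lambda_i+\Lambda_1}{\Lambda_1}\Big\},\qquad
\rho_i=\mu_i\frac{\int_\Omega U_i^2(e^{U_i^2}-1)}{\int_\Omega U_i^4}=\frac{Q_i(U_i)}{\|U_i\|_4^4}.
\]
Note that $Q_i(u)\ge\sigma_i\|u\|_4^2$. We prove the following three theorems.

\begin{theorem}\label{T1}
Let
\[
0<\beta<\hat\beta:=\min\left\{\sqrt{\mu_1\mu_2},\ \frac{\sigma_1}2\sqrt{\frac{\mu_2}{E_1+E_2}},\ \frac{\sigma_2}2\sqrt{\frac{\mu_1}{E_1+E_2}}\right\}.
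\]
Then \eqref{sys} has a positive vector ground state $(u_\beta,v_\beta)$. Every sequence $\beta_n\to0^+$ has a subsequence along which $u_{\beta_n}$ and $v_{\beta_n}$ converge in $H^1_0(\Omega)$ to ground states of \eqref{single}, with $i=1$ and $i=2$ respectively.
\end{theorem}

\begin{theorem}\label{T2}
Let
\[
\beta\ge\bar\beta:=2\,\frac{\max\{E_1\rho_1,E_2\rho_2\}}{\min\{E_1,E_2\}}.
\]
Then \eqref{sys} has a positive vector ground state $(u_\beta,v_\beta)$, which has least energy among all nonzero critical points of $I_\beta$. Moreover, $(u_\beta,v_\beta)\to(0,0)$ in $X$ as $\beta\to+\infty$.
\end{theorem}

\begin{theorem}\label{T3}
For every $\beta<0$ close enough to $0$, system \eqref{sys} has a positive vector solution $(u_\beta,v_\beta)$. These solutions can be chosen so that, as $\beta\to0^-$, $u_\beta$ and $v_\beta$ converge in $H^1_0(\Omega)$ to ground states of \eqref{single}, with $i=1$ and $i=2$ respectively.
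\end{theorem}

\begin{remark}
These statements contain the three main theorems of \cite{CTZ}. In the notation used there, $\hat\beta=\min\{\sqrt{\mu_1\mu_2},\beta_3,\beta_4\}\ge\beta_0$ and $\bar\beta=\bar\beta_0/2$. In particular, the non-explicit restriction $\beta<\beta^{**}$ is removed. Our ground states also minimize $I_\beta$ on the Nehari sets of \cite{CTZ}. The convergence in Theorem \ref{T3} is stated in \cite{CTZ} for the whole family and proved there along subsequences; we obtain both forms.
\end{remark}

The cubic counterpart of \eqref{sys} has a large literature; see for example \cite{AC,CZ,LW,Si,ST}. For \eqref{sys} itself, the only earlier proofs that we know are those of \cite{CTZ}, where each regime has its own method. Theorem \ref{T1} rests there on Ekeland's principle on a Nehari manifold of codimension two, with estimates for the Lagrange multipliers. Theorem \ref{T2} uses the mountain pass theorem. Theorem \ref{T3} uses a localized minimax scheme in the style of \cite{BJ}, together with degree theory.

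We use one method throughout: we minimize
\[
(u,v)\longmapsto\max_{s,t\ge0}I_\beta(\sqrt s\,u,\sqrt t\,v),
\]
with the restriction $s=t$ when $\beta$ is large. This quantity is scale invariant, so a minimizing sequence can be normalized, and no a priori bound is required. Suppose that its components lose Dirichlet energies $\delta_1,\delta_2$ in the weak limit. Moser's inequality lets us pass to the limit in the energy as long as $s\delta_1,t\delta_2<4\pi$. Reaching a side of this rectangle costs energy $2\pi$, more than either scalar level $E_i$. This forces the maximum of the limit energy into the rectangle, and compactness follows. For small $\beta\ge0$ the last step uses the fact that the energy is concave in $(s,t)$, which can be read off from the exponential series.

Several ingredients are known. The inf--max formulation and the proof of Lemma \ref{peak}(ii) come from Szulkin and Weth \cite{SW}; Clapp and Szulkin \cite{CS} developed them for competitive systems with power nonlinearities. The variables $(s,t)$ are customary for cubic systems, see \cite{ST}. Lemma \ref{exp} is a form of a result of Lions \cite[Theorem I.6]{Li}, and Lemma \ref{2pi} is the test function estimate of \cite{Ad,FMR}. Comparing a level with the cost of concentration goes back to \cite{BN}; see \cite{CZ} for systems. The thresholds in $\hat\beta$ and the test pair in Lemma \ref{dbeta} are taken from \cite{CTZ}. We include proofs of all these lemmas. Besides standard linear elliptic theory, we quote only Moser's inequality and, for the passage from subsequences to a whole family in Theorem \ref{T3}, the curve selection lemma.

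Section \ref{S2} collects the tools common to the three regimes. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, in this order. We write $w=(u,v)$, $\|w\|^2=\|\nabla u\|_2^2+\|\nabla v\|_2^2$ and $Q(w)=Q_1(u)+Q_2(v)$, so that $Q^{1/2}$ is an equivalent norm on $X$. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries and variational setting}\label{S2}

\subsection{The energy functional}
From now on $\beta>-\sqrt{\mu_1\mu_2}$. Expanding $F$ gives $I_\beta(w)=\frac12Q(w)-\int_\Omega H_\beta(w)$, where
\begin{equation}\label{series}
H_\beta(u,v)=\sum_{k\ge2}\frac{q_\beta(|u|^k,|v|^k)}{2\,k!},\qquad q_\beta(x,y)=\mu_1x^2+2\beta xy+\mu_2y^2.
\end{equation}
With $\theta=|\beta|/\sqrt{\mu_1\mu_2}$ we have
\begin{equation}\label{qq}
(1-\theta)q_0\le q_\beta\le(1+\theta)q_0\quad\text{on }\R^2.
\end{equation}

Moser's inequality \cite{Mo} states that $e^{\alpha u^2}\in L^1(\Omega)$ for all $\alpha>0$ and $u\in H^1_0(\Omega)$, and that $\int_\Omega e^{u^2}\le C|\Omega|$ whenever $\|\nabla u\|_2^2\le4\pi$.

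\begin{lemma}\label{exp}
Let $u_n,u\in H^1_0(\Omega)$ satisfy $\|\nabla(u_n-u)\|_2^2\to\delta$. If $\alpha\ge0$ and $\alpha\delta<4\pi$, then $\sup_n\int_\Omega e^{\alpha u_n^2}<\infty$.
\end{lemma}

\begin{proof}
Choose $p>1$ with $p^2\alpha\delta<4\pi$, and let $r=p/(p-1)$. Since $u_n^2\le p(u_n-u)^2+ru^2$, H\"older's inequality gives
\[
\int_\Omega e^{\alpha u_n^2}\le\Big(\int_\Omega e^{p^2\alpha(u_n-u)^2}\Big)^{1/p}\Big(\int_\Omega e^{r^2\alpha u^2}\Big)^{1/r}.
\]
The right-hand side is bounded by Moser's inequality.
\end{proof}

Taking $\delta=0$ and using Vitali's theorem, we see that
\begin{equation}\label{nem}
\begin{gathered}
w\mapsto g(w)\text{ is continuous from $X$ to $L^p(\Omega)$ for every $p<\infty$,}\\
\text{whenever $g\in C(\R^2)$ and }|g(u,v)|\le Ce^{C(u^2+v^2)}.
\end{gathered}
\end{equation}
Thus $I_\beta\in C^1(X)$, and $I_\beta(w)$ is jointly continuous in $(\beta,w)$.

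A vector solution with $u,v\ge0$ is automatically positive, whatever the sign of $\beta$. Indeed, \eqref{nem} and elliptic regularity give $u,v\in W^{2,3}(\Omega)\subset C^1(\overline\Omega)$. Then $|e^{uv}-1|\le Cu$, so $u$ solves an equation $-\Delta u+c(x)u=0$ with $c$ bounded. By the strong maximum principle and Hopf's lemma, $u>0$ in $\Omega$ and $\partial_\nu u<0$ on $\partial\Omega$. The same holds for $v$.

\subsection{Maximizing over rescalings}
Let $P=[0,\infty)^2$, and let $D=\{(t,t):t\ge0\}$ be its diagonal. For $\tau=(s,t)\in P$ put
\[
\tau\star w=(\sqrt s\,u,\sqrt t\,v),\qquad\Phi_{\beta,w}(\tau)=I_\beta(\tau\star w).
\]
Keeping only the term $k=2$ in \eqref{series}, we get
\begin{equation}\label{coer}
\Phi_{\beta,w}(s,t)\le\frac12\big(sQ_1(u)+tQ_2(v)\big)-\frac\kappa4\big(\mu_1s^2\|u\|_4^4+\mu_2t^2\|v\|_4^4\big),
\end{equation}
where $\kappa=\min\{1,1+\beta/\sqrt{\mu_1\mu_2}\}>0$. Consider the open sets
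\[
X_P=\{w\in X:u\not\equiv0,\ v\not\equiv0\},\qquad X_D=X\setminus\{0\}.
\]
For $K\in\{P,D\}$ and $w\in X_K$, inequality \eqref{coer} shows that
\[
\Psi^K_\beta(w):=\max_{\tau\in K}\Phi_{\beta,w}(\tau)
\]
is attained. It is positive, because $\Phi_{\beta,w}(t,t)=\frac t2Q(w)+O(t^2)$. We call the maximum points the \emph{peaks} of $w$. The function $\Psi^K_\beta$ does not change if $w$ is replaced by $(|u|,|v|)$, or by $\tau\star w$ with $\tau\in K\cap(0,\infty)^2$. We abbreviate $\Psi_\beta=\Psi^P_\beta$ and set
\[
c_\beta=\inf_{X_P}\Psi_\beta,\qquad d_\beta=\inf_{X_D}\Psi^D_\beta.
\]

\begin{lemma}\label{peak}
Let $K\in\{P,D\}$, and suppose that $w\in X_K$ has a unique peak $\tau$ for the parameter $\beta$.
\begin{itemize}
\item[(i)] If $\beta_n\to\beta$, $w_n\to w$ in $X$, and $\tau_n$ is any peak of $w_n$ for $\beta_n$, then $\tau_n\to\tau$.
\item[(ii)] If $w$ minimizes $\Psi^K_\beta$ on $X_K$ and $\tau\in(0,\infty)^2$, then $I_\beta'(\tau\star w)=0$.
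\end{itemize}
\end{lemma}

\begin{proof}
(i) The sequence $(\tau_n)$ is bounded by \eqref{coer}. By continuity, each of its limit points is a peak of $w$.

(ii) Fix $z\in X$. For small $\e>0$ let $\tau_\e$ be a peak of $w+\e z$. Then
\[
I_\beta(\tau_\e\star w)\le\Psi^K_\beta(w)\le\Psi^K_\beta(w+\e z)=I_\beta(\tau_\e\star w+\e\,\tau_\e\star z).
\]
Since $\tau_\e\to\tau$ by (i), the mean value theorem yields $\langle I_\beta'(\tau\star w),\tau\star z\rangle\ge0$. Finally, $\tau\star z$ is an arbitrary element of $X$.
\end{proof}

\begin{lemma}\label{conc}
Let $\beta\ge0$.
\begin{itemize}
\item[(i)] If $\beta<\sqrt{\mu_1\mu_2}$, then $\Phi_{\beta,w}$ is concave on $P$ for all $w\in X$, and strictly concave for $w\in X_P$.
\item[(ii)] If $w\ne0$, then $\Phi_{\beta,w}$ is strictly concave on $D$. If in addition $\langle I_\beta'(w),w\rangle=0$, then
\[
I_\beta(w)=\Psi^D_\beta(w)\ge\frac14\max\Big\{Q(w),\ \int_\Omega q_\beta(u^2,v^2)\Big\}.
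\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The form $q_\beta$ is convex, and on $P$ it is nondecreasing in each variable. The function $s\mapsto s^{k/2}$ is convex for $k\ge2$. Hence every term $q_\beta(s^{k/2}|u|^k,t^{k/2}|v|^k)$ is convex in $(s,t)$, while $Q(\tau\star w)$ is linear in $\tau$. If $w\in X_P$, the integral of the term $k=2$ is a positive definite quadratic form in $(s,t)$, by \eqref{qq}.

(ii) We have $\Phi_{\beta,w}(t,t)=\frac t2Q(w)-\sum_{k\ge2}a_kt^k$, with $a_k\ge0$ and $a_2=\frac14\int_\Omega q_\beta(u^2,v^2)>0$. This is strictly concave. If $t=1$ is a critical point, it is the maximum point, and $Q(w)=2\sum ka_k$. Then $I_\beta(w)=\sum(k-1)a_k\ge\max\{Q(w)/4,a_2\}$.
\end{proof}

\subsection{Weak limits}
The next lemma is the source of compactness in all three theorems.

\begin{lemma}\label{key}
Let $K\in\{P,D\}$. Suppose that $w_n\in X_K$, $w_n\rightharpoonup w$ in $X$, $\Psi^K_\beta(w_n)\to c$, and
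\[
\|\nabla(u_n-u)\|_2^2\to\delta_1,\qquad\|\nabla(v_n-v)\|_2^2\to\delta_2.
\]
Let $R=\{(s,t)\in P:s\delta_1\le4\pi,\ t\delta_2\le4\pi\}$. Then
\begin{equation}\label{main}
\Phi_{\beta,w}(s,t)+\frac{s\delta_1+t\delta_2}2\le c\qquad\text{for all }(s,t)\in K\cap R.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $s\delta_1<4\pi$ and $t\delta_2<4\pi$. Let $\tau=(s,t)$. By Lemma \ref{exp}, the functions $|H_\beta(\tau\star w_n)|\le C(e^{su_n^2}+e^{tv_n^2})$ are bounded in $L^p(\Omega)$ for some $p>1$. Since $w_n\to w$ in $L^2$, Vitali's theorem gives $\int_\Omega H_\beta(\tau\star w_n)\to\int_\Omega H_\beta(\tau\star w)$. Also $Q(\tau\star w_n)\to Q(\tau\star w)+s\delta_1+t\delta_2$. So the left-hand side of \eqref{main} is the limit of $\Phi_{\beta,w_n}(\tau)$, and $\Phi_{\beta,w_n}(\tau)\le\Psi^K_\beta(w_n)$.
\end{proof}

\subsection{The limit problem}
To keep the proof self-contained, we take
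\begin{equation}\label{Ei}
E_i:=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\ \max_{t\ge0}J_i(\sqrt t\,u)
\end{equation}
as the definition of $E_i$. Corollary \ref{scalar} will show that this is the ground state level of \eqref{single}. Clearly $c_0=E_1+E_2$. Applying Lemma \ref{conc}(ii) to $(u,0)$ or $(0,u)$, we find
\begin{equation}\label{neh}
J_i(u)\ge\max\Big\{E_i,\ \frac14Q_i(u),\ \frac{\mu_i}4\|u\|_4^4\Big\}\qquad\text{if }u\not\equiv0\text{ and }\langle J_i'(u),u\rangle=0.
\end{equation}

\begin{lemma}\label{2pi}
$E_i<2\pi$ for $i=1,2$.
\end{lemma}

\begin{proof}
Assume $B_r(0)\subset\Omega$. For large $L$ consider Moser's function
\[
m(x)=(2\pi L)^{-1/2}\min\{L,\log^+(r/|x|)\}.
\]
Then $\|\nabla m\|_2=1$, $Q_i(m)\le1+C/L$, and $m^2=L/(2\pi)$ on the ball of radius $re^{-L}$. At the maximum point $t$ of $J_i(\sqrt t\,m)$,
\[
Q_i(m)=\mu_i\int_\Omega m^2(e^{tm^2}-1)\ge\frac{\mu_ir^2}2Le^{-2L}\big(e^{tL/(2\pi)}-1\big).
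\]
Hence $e^{tL/(2\pi)}\le Ce^{2L}/L$, and for large $L$
\[
E_i\le\frac t2Q_i(m)\le2\pi\Big(1-\frac{\log L-C}{2L}\Big)\Big(1+\frac CL\Big)<2\pi.\qedhere
\]
\end{proof}

\section{The case $\beta>0$ small (weak cooperation): proof of Theorem \ref{T1}}\label{S3}

\subsection{The level $c_\beta$ is attained}
In this subsection, either $\beta=0$ or $0<\beta<\hat\beta$. The case $\beta=0$ is logically first: it shows that $E_i>0$, so that $\hat\beta$ is well defined. Since $I_\beta\le I_0$, Lemma \ref{2pi} gives
\begin{equation}\label{level}
c_\beta\le E_1+E_2<2\pi+\min\{E_1,E_2\}<4\pi.
\end{equation}
By Lemma \ref{conc}(i), each $w\in X_P$ has a unique peak in $P$.

\begin{lemma}\label{int}
If $w\in X_P$ and $\Psi_\beta(w)\le E_1+E_2$, then the peak of $w$ lies in $(0,\infty)^2$.
\end{lemma}

\begin{proof}
By symmetry it is enough to exclude a peak $(0,t)$. In that case $z=\sqrt t\,v$ satisfies $J_2(z)=\Psi_\beta(w)>0$ and $\langle J_2'(z),z\rangle=0$. So $\mu_2\|z\|_4^4\le4(E_1+E_2)$ by \eqref{neh}. As $s\to0^+$,
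\[
0\ge\Phi_{\beta,w}(s,t)-\Phi_{\beta,w}(0,t)=\frac s2\Big(Q_1(u)-\beta\int_\Omega u^2z^2\Big)+O(s^{3/2}).
\]
Therefore $\sigma_1\|u\|_4^2\le Q_1(u)\le\beta\|u\|_4^2\|z\|_4^2$. It follows that $\sigma_1\le2\beta\sqrt{(E_1+E_2)/\mu_2}$, contrary to the choice of $\beta$.
\end{proof}

Let $\Sigma=\{w\in X:\|\nabla u\|_2=\|\nabla v\|_2=1\}$.

\begin{proposition}\label{comp}
If $w_n\in\Sigma$ and $\Psi_\beta(w_n)\to c_\beta$, then a subsequence converges strongly in $X$ to some $w\in\Sigma$ with $\Psi_\beta(w)=c_\beta$.
\end{proposition}

\begin{proof}
Along a subsequence, $w_n\rightharpoonup w$. Then Lemma \ref{key} applies with $\delta_1=1-\|\nabla u\|_2^2$ and $\delta_2=1-\|\nabla v\|_2^2$. Write $\Phi=\Phi_{\beta,w}$, and choose a maximum point $\tau=(s,t)$ of $\Phi$ on the rectangle $R$ as follows. If $u\equiv0$, then $\delta_1=1$ and $\Phi$ does not depend on its first variable, and we take $s=4\pi$. Likewise we take $t=4\pi$ if $v\equiv0$. In the remaining variables the maximum exists by \eqref{coer}.

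\smallskip
\textbf{Case 1: $s\delta_1=t\delta_2=4\pi$.} Since $\Phi(\tau)\ge\Phi(0,0)=0$, inequality \eqref{main} gives $c_\beta\ge4\pi$. This contradicts \eqref{level}.

\smallskip
\textbf{Case 2: exactly one equality holds,} say $s\delta_1=4\pi$ and $t\delta_2<4\pi$. Then $v\not\equiv0$. The point $\tau$ is a local maximum of $\Phi$ on the strip $[0,s]\times[0,\infty)$, hence a global one by concavity. The strip contains $\{0\}\times[0,\infty)$, so $\Phi(\tau)\ge E_2$ by \eqref{Ei}. Now \eqref{main} gives $c_\beta\ge E_2+2\pi$, which again contradicts \eqref{level}.

\smallskip
\textbf{Case 3: $s\delta_1<4\pi$ and $t\delta_2<4\pi$.} Then $w\in X_P$, and by concavity $\tau$ maximizes $\Phi$ on all of $P$. By \eqref{main},
\[
c_\beta\le\Psi_\beta(w)=\Phi(\tau)\le c_\beta-\frac{s\delta_1+t\delta_2}2.
\]
So $\Psi_\beta(w)=c_\beta$. Lemma \ref{int} gives $s,t>0$, and therefore $\delta_1=\delta_2=0$.
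\end{proof}

By the invariances of $\Psi_\beta$, there is a minimizing sequence of nonnegative pairs in $\Sigma$. Proposition \ref{comp} then provides a nonnegative minimizer $w$. If $\tau$ is its peak, Lemmas \ref{int} and \ref{peak}(ii) show that
\begin{equation}\label{sol}
w_\beta:=\tau\star w\ \text{ is a positive vector solution, with }I_\beta(w_\beta)=c_\beta.
\end{equation}

\begin{corollary}\label{scalar}
The number $E_i$ in \eqref{Ei} is positive, and it is the least energy of a nonzero solution of \eqref{single}. If $w\ge0$ minimizes $\Psi_0$ and $\tau$ is its peak, then the components of $\tau\star w$ are positive ground states of \eqref{single}, with $i=1$ and $i=2$.
\end{corollary}

\begin{proof}
For $\beta=0$, the components in \eqref{sol} are positive solutions of \eqref{single} whose energies add up to $E_1+E_2$. By \eqref{neh}, every nonzero solution has positive energy, at least $E_i$.
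\end{proof}

\subsection{The limit $\beta\to0$}
The following lemma allows both signs of $\beta$ and will be used again in Section \ref{S5}.

\begin{lemma}\label{zero}
Let $\beta_n\to0$, and let $w_n\in\Sigma$ satisfy $\Psi_{\beta_n}(w_n)-c_{\beta_n}\to0$. Then a subsequence of $(w_n)$ converges strongly in $X$ to a minimizer of $\Psi_0$.
\end{lemma}

\begin{proof}
Let $\theta=|\beta|/\sqrt{\mu_1\mu_2}<1$. By \eqref{series} and \eqref{qq},
\begin{align*}
H_0(\sqrt a\,w)&\ge a^2H_0(w)\ge aH_\beta(w)&&\text{for }a=1+\theta,\\
H_0(\sqrt a\,w)&\le a^2H_0(w)\le aH_\beta(w)&&\text{for }a=1-\theta.
\end{align*}
Thus $I_0(\sqrt a\,w)\le aI_\beta(w)$ in the first case, and the reverse inequality holds in the second. Maximizing over rescalings, we obtain
\[
(1-\theta)\Psi_\beta\le\Psi_0\le(1+\theta)\Psi_\beta\quad\text{on }X_P.
\]
Hence $c_{\beta_n}\to c_0$ and $\Psi_0(w_n)\to c_0$. Now apply Proposition \ref{comp} with $\beta=0$.
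\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T1}}
Let $w_\beta$ be given by \eqref{sol}. Every vector solution belongs to the Nehari set
\[
\mathcal M_\beta=\{w\in X_P:\langle I_\beta'(w),(u,0)\rangle=\langle I_\beta'(w),(0,v)\rangle=0\}.
\]
If $w\in\mathcal M_\beta$, then $(1,1)$ is a critical point of the concave function $\Phi_{\beta,w}$, so $I_\beta(w)=\Psi_\beta(w)\ge c_\beta$. Hence $w_\beta$ minimizes $I_\beta$ on $\mathcal M_\beta$ and is a vector ground state.

Let $\beta_n\to0^+$, and write $w_{\beta_n}=\tau_n\star w_n$ as in \eqref{sol}. By Lemmas \ref{zero} and \ref{peak}(i), along a subsequence $w_n$ converges to a minimizer $w\ge0$ of $\Psi_0$, and $\tau_n$ converges to its peak $\tau$. So $w_{\beta_n}\to\tau\star w$, and Corollary \ref{scalar} identifies the limit.\qed

\section{The case $\beta>0$ large (strong cooperation): proof of Theorem \ref{T2}}\label{S4}

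\subsection{Estimate of the level $d_\beta$}

\begin{lemma}\label{dbeta}
For all $\beta>0$ we have $d_\beta<\frac2\beta\max\{E_1\rho_1,E_2\rho_2\}$.
\end{lemma}

\begin{proof}
By symmetry, assume $\lambda_2\le\lambda_1$, and take $w=(U_1,U_1)$. By \eqref{series},
\[
\Phi_{\beta,w}(t,t)\le tQ_1(U_1)-\frac{t^2}4(\mu_1+\mu_2+2\beta)\|U_1\|_4^4.
\]
Maximizing in $t$ and using $Q_1(U_1)\le4E_1$, which follows from \eqref{neh}, we get
\[
d_\beta\le\frac{\rho_1Q_1(U_1)}{\mu_1+\mu_2+2\beta}<\frac{2E_1\rho_1}\beta.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T2}}
For $\beta\ge\bar\beta$, Lemmas \ref{dbeta} and \ref{2pi} give $d_\beta<\min\{E_1,E_2\}<2\pi$. Take a minimizing sequence $w_n\ge0$ for $d_\beta$ with $\|w_n\|=1$. Passing to a subsequence, we may apply Lemma \ref{key} with $K=D$. Set $\delta=\delta_1+\delta_2=1-\|w\|^2$ and $\phi(t)=\Phi_{\beta,w}(t,t)$. Then
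\[
\phi(t)+\frac{t\delta}2\le d_\beta\qquad\text{whenever }0\le t\delta\le4\pi,\ t\ge0.
\]
If $\delta>0$, then $\phi(4\pi/\delta)\le d_\beta-2\pi<0$. So $w\ne0$, and the concave function $\phi$ attains its maximum at some $t\in(0,4\pi/\delta)$. This gives $d_\beta\le\phi(t)\le d_\beta-t\delta/2$, which is absurd. Therefore $\delta=0$, $w\neq0$ and $\Psi^D_\beta(w)=d_\beta$.

By Lemmas \ref{conc}(ii) and \ref{peak}(ii), a positive multiple $w_\beta$ of $w$ is a critical point of $I_\beta$ with energy $d_\beta$. Since $d_\beta<\min\{E_1,E_2\}$, inequality \eqref{neh} shows that neither component vanishes. So $w_\beta$ is a positive vector solution. By Lemma \ref{conc}(ii), $I_\beta\ge d_\beta$ on the Nehari manifold $\{z\ne0:\langle I_\beta'(z),z\rangle=0\}$, which contains every nonzero critical point. The same lemma gives $Q(w_\beta)\le4d_\beta$, and this tends to $0$ as $\beta\to+\infty$ by Lemma \ref{dbeta}.\qed

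\section{The case $\beta<0$ small (weak competition): proof of Theorem \ref{T3}}\label{S5}

\subsection{The level $c_\beta$ is attained}
For $\beta<0$ the function $\Phi_{\beta,w}$ need not be concave on $P$, but concavity near the peak will suffice. For each $\beta\in(-\sqrt{\mu_1\mu_2},0)$, fix a weakly convergent minimizing sequence for $c_\beta$ made of nonnegative pairs in $\Sigma$. Call its weak limit $z_\beta$.

\begin{proposition}\label{neg}
Every sequence $\beta_n\to0^-$ has a subsequence along which $z_{\beta_n}\in X_P$ has a unique peak $\tau_n$, and $\tau_n\star z_{\beta_n}$ is a positive vector solution. These solutions converge in $X$ to a pair of positive ground states of \eqref{single}.
\end{proposition}

\begin{proof}
Write $z_n=z_{\beta_n}=(u_n,v_n)$.

\smallskip
\textbf{Step 1: $z_n$ converges strongly.} From the minimizing sequence for $c_{\beta_n}$ choose an element $y_n\in\Sigma$ with
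\[
\Psi_{\beta_n}(y_n)\le c_{\beta_n}+1/n,\qquad\|y_n-z_n\|_{L^2}\le1/n.
\]
By Lemma \ref{zero}, along a subsequence $y_n\to z\in\Sigma$, where $z\ge0$ minimizes $\Psi_0$. Then $z_n\rightharpoonup z$ and $\|z_n\|^2\le2=\|z\|^2$, so $z_n\to z$ strongly. In particular, $z_n\in X_P$ for large $n$.

\smallskip
\textbf{Step 2: $z_n$ has a unique peak.} The peak $\tau$ of $z$ for $\beta=0$ is unique and lies in $(0,\infty)^2$. Let $B\subset(0,\infty)^2$ be a closed disc centred at $\tau$. By Lemma \ref{peak}(i), all peaks of $z_n$ lie in $B$ for large $n$. On $B$ we write
\[
\Phi_{\beta_n,z_n}(s,t)=\Phi_{0,z_n}(s,t)+|\beta_n|\int_\Omega F(\sqrt{st}\,u_nv_n).
\]
The Hessian of the first term is at most $-\frac12\operatorname{diag}(\mu_1\|u_n\|_4^4,\mu_2\|v_n\|_4^4)$, so it is negative definite uniformly in large $n$. The Hessian of the integral is bounded on $B$ by $C\int_\Omega e^{C(u_n^2+v_n^2)}$, which is bounded by \eqref{nem}. Hence $\Phi_{\beta_n,z_n}$ is strictly concave on $B$ for large $n$. So $z_n$ has a unique peak $\tau_n$, and $\tau_n\to\tau$.

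\smallskip
\textbf{Step 3: $z_n$ is a minimizer.} Apply Lemma \ref{key} to the minimizing sequence for $c_{\beta_n}$. Its defects $\delta_1=1-\|\nabla u_n\|_2^2$ and $\delta_2=1-\|\nabla v_n\|_2^2$ tend to $0$ as $n\to\infty$, by Step 1. So for large $n$ the rectangle $R$ contains $\tau_n$, and \eqref{main} gives $\Psi_{\beta_n}(z_n)\le c_{\beta_n}$. By Lemma \ref{peak}(ii), $\tau_n\star z_n$ is a nonnegative vector solution, hence a positive one. It converges to $\tau\star z$, and Corollary \ref{scalar} applies.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T3}}
For all $\beta<0$ close to $0$, some rescaling of $z_\beta$ is a positive vector solution. Otherwise a sequence of exceptional values of $\beta$ would contradict Proposition \ref{neg}. The same proposition gives convergence along subsequences. This proves Theorem \ref{T3} in the form established in \cite{CTZ}.

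It remains to select a family that converges as a whole. We use a standard device of analytic bifurcation theory (see \cite{BT}), based on the curve selection lemma \cite{Lo}: \emph{if $0$ lies in the closure of a semianalytic set $A\subset\R^N$, then there is a real analytic curve $\gamma:(-1,1)\to\R^N$ with $\gamma(0)=0$ and $\gamma((0,1))\subset A$.}

Let $w_n\to w_0$ be solutions given by Proposition \ref{neg}, with $\beta_n\to0^-$. By \eqref{nem} and elliptic estimates, they converge in $W=(W^{2,3}(\Omega)\cap H^1_0(\Omega))^2\subset C^1(\overline\Omega)^2$. Write the two equations of \eqref{sys} as $T(\beta,w)=0$, where $T:\R\times W\to L^3(\Omega)^2$. The map $T$ is real analytic, since the nonlinearities are entire functions. The derivative $D_wT(0,w_0)$ is a compact perturbation of $-\Delta$, so it is Fredholm of index zero. Let $m$ be the dimension of its kernel.

The Lyapunov--Schmidt reduction gives real analytic maps $\omega$ and $b$, defined near the origin of $\R\times\R^m$ and with values in $W$ and $\R^m$, such that $\omega(0,0)=w_0$. The zeros of $T$ near $(0,w_0)$ are the points $(\beta,\omega(\beta,\xi))$ with $b(\beta,\xi)=0$, and $\xi$ is the projection of $\omega(\beta,\xi)-w_0$ onto the kernel. Because of the solutions $w_n$, the origin lies in the closure of $A=\{b=0,\ \beta<0\}$.

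Take a curve $\gamma$ as in the curve selection lemma. Its $\beta$-coordinate is analytic and nonconstant, hence strictly monotone on some interval $[0,\e)$. So the curve can be parametrized by $\beta$ there. This yields solutions $w_\beta$ of $T(\beta,w)=0$ for all small $\beta<0$, with $w_\beta\to w_0$ in $W$. Both components of $w_0$ are positive in $\Omega$ and have negative normal derivative on $\partial\Omega$. Hence $w_\beta$ is positive for small $|\beta|$.\qed

\end{document}
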